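\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\sinr}{\textsc{sinr}}
\newcommand{\snr}{\textsc{snr}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eqdf}{\triangleq}
\newcommand{\val}{\operatorname{val}}
\newcommand{\MAX}{\textsc{Max Throughput}}
\newcommand{\MAXMIN}{\textsc{Max-Min Throughput}}
\newcommand{\pmin}{P_{\min}}
\newcommand{\pmax}{P_{\max}}

\begin{document}

\title{Multi-Hop Routing and Scheduling in the SINR Model\\ by Counting Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Even, Matsri and Medina proved that multi-hop throughput in the \sinr\ model,
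in both its total and its max-min versions, can be approximated within
$O(\sigma\log n)$. Here $n$ is the number of nodes and $\sigma$ is the number
of dyadic ranges occupied by the received powers. We give a short,
self-contained proof of this theorem, with the ratio $O(\sigma)$.

The algorithm is deterministic. It solves one linear program and then writes
down the schedule by a formula modulo a prime. The analysis consists of one
chain of triangle inequalities and one double count, and it is valid in every
metric space.

The ratio is $O(1)$ for linear powers and $O(\log\Gamma+\log\Delta)$ for
arbitrary given powers, where $\Gamma$ and $\Delta$ are the aspect ratios of
the powers and of the link lengths. The latter bound also holds when the
algorithm must choose the powers from a range $[\pmin,\pmax]$.
\end{abstract}

\section{Introduction}

We study how much traffic a wireless network can carry when routes and
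transmission times are chosen together. The two choices are coupled: the routes
determine how often each link must transmit, and interference determines which
links can transmit at the same time.

An instance consists of $n$ nodes, $m$ links with transmission powers, and $k$
source-destination requests with demands. A solution is a multi-commodity flow
together with a periodic schedule. The schedule must give each link enough
slots for its flow, and every transmission must meet the
signal-to-interference-plus-noise (\sinr) threshold. One maximizes either the
total flow or the smallest fraction of a demand that is served. Three
parameters appear in the bounds: the ratio $\Delta$ of the largest to the
smallest link length, the corresponding ratio $\Gamma$ for the powers, and the
number $\sigma$ of \emph{buckets} obtained by grouping the links according to
received power, up to a factor of two.

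\paragraph{Previous Work.}
Chafekar et al.~\cite{CKM08} obtained the ratio $O(\log\Delta)$ for uniform and
linear powers, and $O(\log\Gamma\cdot\log\Delta)$ for arbitrary powers. Wan et
al.~\cite{Wan09,WFJ11} reduced the problem to a weighted single-slot problem by
the ellipsoid method, and obtained $O(\log n)$ for linear powers.

Even, Matsri and Medina~\cite{EMM11} introduced the buckets and proved the
ratio $O(\sigma\log n)$. They also obtained
$O((\log n+\log\log\Gamma)(\log\Gamma+\log\Delta))$ for powers chosen from a
bounded range. Their linear program is justified by a planar argument with six
sectors and by a theorem of Kesselheim~\cite{Kes11}. It is rounded in four
stages: removal of small flow paths, greedy multi-coloring, repeated halving of
the color classes, and the signal strengthening procedure of~\cite{HW09}.
\'Asgeirsson, Halld\'orsson and Mitra~\cite{AHM14} later gave an LP-based
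$O(\log n)$-approximation for a flow problem with multiple antennas, also
without the ellipsoid reduction.

The work closest to ours concerns linear powers. Fangh\"anel, Kesselheim and
V\"ocking~\cite{FKV11} defined a measure of interference $I$ and proved that
every schedule has length $\Omega(I)$. By repeated random access they achieved
length $O(I+\log^2 n)$ with high probability. Kesselheim~\cite{Kes12} turned
this into a constant-competitive randomized protocol for packets that arrive
over time. Tonoyan~\cite{Ton11} achieved length $O(I)$ by a greedy algorithm.
Its analysis is a packing argument, which in the plane needs a path loss
exponent larger than two. Halld\'orsson and Mitra~\cite{HM12} approximated the
weighted single-slot problem within a constant, using a linear program,
independent sampling, deletion and signal strengthening (see
also~\cite{WWM13}). Together with the ellipsoid reduction, this gives a
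constant ratio for throughput with linear powers.

\paragraph{Our result.}
We prove that both throughput problems have a deterministic polynomial-time
$O(\sigma)$-approximation (Theorem~\ref{thm:main}). The hypotheses are those
of~\cite{EMM11}: any path loss exponent $\alpha\ge0$, any threshold $\beta>0$,
and a constant margin above the noise. The results of~\cite{EMM11} for linear,
given and limited powers follow, without the factors $\log n$ and
$\log\log\Gamma$.

As explained above, a constant ratio for linear powers is already known. Our
contribution is the proof. It uses no ordering of the links, no iterated
rounding, no concentration bound, no signal strengthening and no reduction to
the single-slot problem. The only outside facts it needs are that linear
programs can be solved in polynomial time, and that there is a prime between
$t$ and $2t$ for every integer $t\geq1$. The schedule has period
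$O(\sigma m^2)$, which can be longer than the period in~\cite{EMM11}.

\paragraph{Techniques.}
We keep the buckets of~\cite{EMM11} and use the measure of interference
of~\cite{FKV11} as the constraint of the linear program. The geometric lemma
(Lemma~\ref{lem:geo}) is the lower bound of~\cite{FKV11}, adapted to a bucket.
The idea of passing to the nearest receiver also comes from there. We prove the
lemma in full, without a case analysis.

The simplification lies mainly in the rounding. Suppose that links wake up at
random, at rates proportional to their flows, and that those that suffer too
much interference are deleted, as in~\cite{HM12}. The expected interference on
an awake link depends only on how often \emph{pairs} of links are awake
together. Hence the $p^2$ affine functions modulo a prime $p$ suffice as a
sample space. We use this entire sample space as the schedule, one slot per
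function. Every link then receives its share of slots with certainty, and
nothing is left over for a second round. Sample spaces of this kind are
standard in hashing and derandomization~\cite{CW79,Lub86}. Chlamtac and
Farag\'o~\cite{CF94} used polynomials over finite fields to build schedules in
the graph model of radio networks.

\paragraph{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:problem} fix the model and the problem.
Section~\ref{sec:necessary} proves the geometric lemma, and
Section~\ref{sec:LP} derives the linear program from it. The algorithm is
stated in Section~\ref{sec:alg} and analyzed in Section~\ref{sec:analysis}.
Sections~\ref{sec:given} and~\ref{sec:limited} treat given powers and limited
powers.

\section{Preliminaries}\label{sec:prelim}

The nodes form a set $V$ of $n$ points in a metric space with distance $d$, for
example the plane. The set $\LL$ consists of $m$ links, and parallel links are
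allowed. A link $e$ has a transmitter $s_e\in V$, a receiver $r_e\in V$, a
length $d_e\eqdf d(s_e,r_e)>0$ and a power $P_e>0$. Fix constants $\alpha\ge0$
and $\beta>0$ and a noise level $N>0$. The \emph{received power} of $e$ and the
\emph{interference} of $e'$ on $e$ are
\[
  S_e\eqdf \frac{P_e}{d_e^\alpha}
  \qquad\text{and}\qquad
  S_{e'e}\eqdf \frac{P_{e'}}{d(s_{e'},r_e)^\alpha},
\]
where $0^0=1$ and division by zero gives $\infty$. A set $L$ of links is
\emph{\sinr-feasible} if
\begin{equation}\label{eq:sinr}
  N+\sum_{e'\in L\setminus\{e\}}S_{e'e}\le \frac{S_e}{\beta}
  \qquad\text{for every } e\in L.
\end{equation}
Subsets of \sinr-feasible sets are \sinr-feasible. Logarithms are to base two,
and a logarithmic approximation ratio is understood to be at least a constant.

\paragraph{Multi-commodity flows.}
Request $i\in\{1,\dots,k\}$ has a source, a destination and a demand $b_i>0$.
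A multi-commodity flow $f=(f_1,\dots,f_k)$ consists of one nonnegative flow in
the directed graph $(V,\LL)$ for each request. We write $|f_i|$ for the value
of $f_i$, and $f(e)\eqdf\sum_i f_i(e)$. Let $\FF$ be the polytope of such flows
with $|f_i|\le b_i$ for all $i$ and $f(e)\le1$ for all $e$.

\paragraph{Schedules.}
An \emph{\sinr-schedule} of period $T$ is a list $L_0,\dots,L_{T-1}$ of
\sinr-feasible sets, called \emph{slots}. It \emph{supports} $f$ if every link
$e$ lies in at least $T\cdot f(e)$ slots.

\paragraph{Buckets and signal diversity.}
Call a set of links \emph{balanced} if $S_{e'}\le 2S_e$ for all its members
$e,e'$. Let $S_{\min}\eqdf\min_e S_e$. The \emph{buckets} are the nonempty sets
among
\[
  \{e\in\LL : 2^jS_{\min}\le S_e<2^{j+1}S_{\min}\},\qquad j=0,1,2,\dots,
\]
and their number $\sigma\le m$ is the \emph{signal diversity}.
Sections~\ref{sec:LP}--\ref{sec:analysis} use only the fact that the buckets
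partition $\LL$ into $\sigma$ balanced sets. The powers are \emph{linear} if
all the $S_e$ are equal, in which case $\sigma=1$.

\paragraph{Assumption on \snr.}
As in~\cite{EMM11}, each link has a margin above the noise.
\begin{assumption}\label{ass:snr}
There is a constant $\eps>0$ such that $S_e\ge(1+\eps)\beta N$ for all
$e\in\LL$.
\end{assumption}
\noindent
Two constants are used throughout:
\[
  \lambda\eqdf 1+\frac{2\cdot3^\alpha}{\beta},
  \qquad
  \theta\eqdf\min\Bigl\{1,\ \frac{\eps}{2(1+\eps)\beta}\Bigr\}.
\]

\section{Problem Definition}\label{sec:problem}

Given the nodes, the links and the requests, we seek a flow $f\in\FF$ and an
\sinr-schedule that supports it, so as to maximize $\val(f)$. In \MAX\ the
objective is $\val(f)\eqdf\sum_i|f_i|$, and in \MAXMIN\ it is
$\val(f)\eqdf\min_i|f_i|/b_i$. In both cases $\val(cf)=c\cdot\val(f)$ for
$c>0$, so one argument handles both problems.

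\section{Necessary Conditions}\label{sec:necessary}

Following~\cite{FKV11}, define the \emph{weight} of a link $e$ at a node $v$ by
\[
  w_e(v)\eqdf\left(\frac{d_e}{\max\{d_e,\ d(s_e,v)\}}\right)^{\alpha}\le 1 .
\]
This is the strength of the signal of $e$ at $v$, measured in units of $S_e$
and truncated at $1$. It does not depend on $P_e$.

\begin{lemma}\label{lem:geo}
If $L$ is balanced and \sinr-feasible, then $\sum_{e\in L}w_e(v)\le\lambda$ for
every $v\in V$.
\end{lemma}

\begin{proof}
Assume $L\ne\emptyset$, and let $g\in L$ be a link whose receiver is nearest to
$v$. For every $e\in L$,
\[
  d(s_e,r_g)\le d(s_e,v)+d(v,r_g)\le d(s_e,v)+d(v,r_e)
  \le 2d(s_e,v)+d_e\le 3\max\{d_e,\ d(s_e,v)\}.
\]
Hence $w_e(v)\le 3^\alpha S_{eg}/S_e\le 2\cdot3^\alpha S_{eg}/S_g$. Sum this
over $e\ne g$, use $\sum_{e\ne g}S_{eg}\le S_g/\beta$ from~\eqref{eq:sinr}, and
add $w_g(v)\le1$.
\end{proof}

\section{LP Relaxation}\label{sec:LP}

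The linear program maximizes $\val(f)$ over all $f\in\FF$ that satisfy
\begin{equation}\label{eq:lp}
  \sum_{e\in B}w_e(v)\,f(e)\le1
  \qquad\text{for every bucket $B$ and every node $v$.}
\end{equation}
For \MAXMIN, one maximizes an extra variable $\rho$ subject to
$|f_i|\ge\rho\, b_i$ for all $i$.

\begin{lemma}\label{lem:relax}
If $f\in\FF$ is supported by an \sinr-schedule, then $f/\lambda$ is a feasible
solution of the linear program.
\end{lemma}

\begin{proof}
Since $\lambda\ge1$, we have $f/\lambda\in\FF$. Let $L_0,\dots,L_{T-1}$ be the
schedule. Each set $L_t\cap B$ is balanced and \sinr-feasible, so
Lemma~\ref{lem:geo} gives
\[
  \sum_{e\in B}w_e(v)\,f(e)\le
  \frac1T\sum_{t=0}^{T-1}\ \sum_{e\in L_t\cap B}w_e(v)\le\lambda. \qedhere
\]
\end{proof}

\section{Algorithm}\label{sec:alg}

Let $p$ be the smallest prime with $p\ge4m/\theta$. Identify $\ZZ_p$ with
$\{0,\dots,p-1\}$, and give the links distinct labels $z_e\in\ZZ_p$.

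\begin{enumerate}
\item Compute an optimal solution $f^*$ of the linear program. Give each link
  the \emph{quota}
  \[
    q_e\eqdf\lceil \theta p f^*(e)/4\rceil\in\{0,\dots,p\}.
  \]
\item For every bucket $B$ and every pair $(x,y)\in\ZZ_p^2$, create one slot.
  The links that are \emph{awake} in it are
  \[
    A\eqdf\{e\in B : (x z_e+y)\bmod p<q_e\}.
  \]
  The \emph{load} of an awake link $e$ is
  $\sum_{e'\in A\setminus\{e\}}w_{e'}(r_e)$. The slot consists of the awake
  links whose load is less than $\theta$.
\item Return these $T=\sigma p^2$ slots, in any order, and the flow
  $\theta f^*/(8\sigma)$.
\end{enumerate}

By Bertrand's postulate $p=O(m)$, so the running time is polynomial.

\begin{rem}
Like~\cite{EMM11}, we assume exact arithmetic on distances and powers. To
obtain a linear program with rational coefficients, replace each weight $w$,
there and in Step~2, by a rational number in $[w,\min\{1,2w\}]$. This doubles
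$\lambda$ and does not affect the proofs of Lemmas~\ref{lem:feasible}
and~\ref{lem:count}, except that the equality in the former becomes an upper
bound on $S_{e'e}$.
\end{rem}

\section{Algorithm Analysis}\label{sec:analysis}

We check that the slots are feasible and that each link appears in enough of
them.

\begin{lemma}\label{lem:feasible}
Every slot created by the algorithm is \sinr-feasible.
\end{lemma}

\begin{proof}
Let $e$ belong to the slot, and let $e'\ne e$ be awake in it. Then
$w_{e'}(r_e)<\theta\le1$, so this weight is not truncated, and
$S_{e'e}=S_{e'}\,w_{e'}(r_e)\le 2S_e\,w_{e'}(r_e)$. Thus the total interference
on $e$ is at most $2\theta S_e$. By Assumption~\ref{ass:snr} and the choice of
$\theta$,
\[
  N+2\theta S_e\le\frac{S_e}{(1+\eps)\beta}+\frac{\eps S_e}{(1+\eps)\beta}
  =\frac{S_e}{\beta}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
The schedule supports the flow $\theta f^*/(8\sigma)$.
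\end{lemma}

\begin{proof}
Fix a link $e$ and let $B$ be its bucket. For each $x$ there are $q_e$ values
of $y$ that wake $e$, so $e$ is awake in $pq_e$ slots. For
$e'\in B\setminus\{e\}$, the map $(x,y)\mapsto(xz_e+y,\ xz_{e'}+y)$ is a
bijection of $\ZZ_p^2$, because $z_e\ne z_{e'}$ and $p$ is prime. So $e$ and
$e'$ are awake together in exactly $q_eq_{e'}$ slots. The load of $e$, summed
over the slots in which it is awake, is therefore
\[
  \sum_{e'\in B\setminus\{e\}}q_e\,q_{e'}\,w_{e'}(r_e)
  \ \le\ q_e\sum_{e'\in B}\Bigl(\frac{\theta p f^*(e')}{4}+1\Bigr)w_{e'}(r_e)
  \ \le\ q_e\Bigl(\frac{\theta p}{4}+m\Bigr)
  \ \le\ \theta\cdot\frac{pq_e}{2}.
\]
The second inequality is~\eqref{eq:lp} at $v=r_e$, and the third is the choice
of $p$. Hence the load of $e$ reaches $\theta$ in at most half of the $pq_e$
slots in which it is awake. The number of slots that contain $e$ is thus at
least
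\[
  \frac{pq_e}{2}\ \ge\ \frac{\theta p^2f^*(e)}{8}
  \ =\ T\cdot\frac{\theta f^*(e)}{8\sigma}. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:snr}, \MAX\ and \MAXMIN\ have a deterministic
polynomial-time approximation algorithm with ratio
$8\lambda\sigma/\theta=O(\sigma)$.
\end{theorem}

\begin{proof}
The returned flow lies in $\FF$, since $\theta/(8\sigma)\le 1$. By
Lemmas~\ref{lem:feasible} and~\ref{lem:count}, it is supported by the returned
\sinr-schedule. If $f$ is the flow of any other solution, then
$\val(f^*)\ge\val(f)/\lambda$ by Lemma~\ref{lem:relax}. So the returned flow
has value at least $\theta\val(f)/(8\lambda\sigma)$.
\end{proof}

\begin{coro}
Under Assumption~\ref{ass:snr}, both problems have an $O(1)$-approximation when
all links lie in one bucket, and in particular for linear powers.
\end{coro}

\section{Given Arbitrary Transmission Powers}\label{sec:given}

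No change to the algorithm is needed when the input specifies arbitrary powers.

\begin{theorem}
Under Assumption~\ref{ass:snr}, \MAX\ and \MAXMIN\ with given powers have an
$O(\log\Gamma+\log\Delta)$-approximation.
\end{theorem}

\begin{proof}
Every link satisfies $S_e/S_{\min}\le\Gamma\Delta^\alpha$, so
$\sigma\le1+\log\Gamma+\alpha\log\Delta$. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Limited Powers}\label{sec:limited}

Now the links come without powers, and the algorithm chooses them from
$[\pmin,\pmax]$. Here $\Gamma=\pmax/\pmin$. Our algorithm fixes one power for
each link. The solution it is compared with may use several parallel copies of
a link with different powers in the range, and may thus change powers from slot
to slot.

\begin{theorem}
Suppose that $\pmin/d_e^\alpha\ge(1+\eps)\beta N$ for every link $e$. Then
\MAX\ and \MAXMIN\ with powers in $[\pmin,\pmax]$ have an
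$O(\log\Gamma+\log\Delta)$-approximation.
\end{theorem}

\begin{proof}
Let $K\eqdf2\Gamma$ and $d_{\min}\eqdf\min_e d_e$. For each link $e$, write
$(d_e/d_{\min})^\alpha=K^ju$ with an integer $j\ge0$ and $1\le u<K$. Put $e$ in
the class $C_j$, and assign
\[
  P_e\eqdf\pmin\cdot\max\{1,\ u/2\}\in[\pmin,\pmax].
\]
Assumption~\ref{ass:snr} holds for these powers. Moreover,
$S_e=\pmin d_{\min}^{-\alpha}K^{-j}\max\{1/u,\ 1/2\}$, and the last factor lies
in $[1/2,1]$. So each class is balanced. Run the algorithm with the nonempty
classes as its buckets. Their number is $\sigma\le1+\alpha\log\Delta/\log K$.
By Lemmas~\ref{lem:feasible} and~\ref{lem:count}, the output is a solution of
value $\theta\val(f^*)/(8\sigma)$.

Consider any competing solution, and let $f$ be its flow, summed over the
copies of each link. Take one of its slots and the copies of links of $C_j$ in
that slot. Their received powers, under the powers of the competitor, differ by
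a factor less than $\Gamma K<K^2$. They therefore split into at most
$\lceil2\log K\rceil\le3\log K$ balanced \sinr-feasible sets. By
Lemma~\ref{lem:geo}, their total weight at any node is at most
$3\lambda\log K$.

Weights do not depend on powers. Averaging over the slots, as in
Lemma~\ref{lem:relax}, thus shows that $f/(3\lambda\log K)$
satisfies~\eqref{eq:lp}. Since $w_e(r_e)=1$, it also satisfies the unit
capacities, so it is feasible for the linear program. Hence
$\val(f^*)\ge\val(f)/(3\lambda\log K)$, and the approximation ratio is at most
\[
  \frac{24\lambda}{\theta}\,\sigma\log K
  \ \le\ \frac{24\lambda}{\theta}\,(1+\log\Gamma+\alpha\log\Delta). \qedhere
\]
\end{proof}

\end{document}
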